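\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\R}{\mathbb R}
\renewcommand{\div}{{\rm div}}
\newcommand{\hn}{{\mathcal H}^{N-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\nl}{\mathcal{NL}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{R}}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\title[A short proof of a local minimality criterion]{A short proof of the local minimality criterion for a nonlocal isoperimetric problem on $\R^N$}
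\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bonacini and Cristoferi on the perimeter perturbed by a Riesz potential of exponent $\alpha\in(0,N-1)$: a regular critical set with positive second variation is a local minimizer in $L^1$, with a quadratic lower bound on the energy gap. We linearize the energy directly along an arbitrary sequence of competitors, with no penalized problem and no regularity theory for quasi-minimizers. The main point is the compactness in $BV$ of two moments of the symmetric difference, taken along the normals to the critical set.
\end{abstract}

\maketitle

\section{Introduction} \label{sect:intro}

This note is concerned with the local minimizers, under a volume constraint, of the energy
\begin{equation} \label{eq:functional}
\f(E):=\p(E)+\gamma\,\nl(E),\qquad \nl(E):=\int_E\int_E\frac{\dd x\,\dd y}{|x-y|^\alpha},
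\end{equation}
where $E\subset\R^N$, $N\geq2$, is a set of finite volume and finite perimeter $\p(E)$, $\alpha\in(0,N-1)$ and $\gamma\geq0$. For $N=3$ and $\alpha=1$ this is Gamow's liquid drop model \cite{Gamow}.

Bonacini and Cristoferi \cite[Theorem~2.8]{BonCri} proved that a regular critical set with positive second variation minimizes $\f$ in an $L^1$-neighbourhood, and that the energy gap controls the square of the $L^1$-distance modulo translations. This criterion is the main result of their paper, and the basis of their study of the local and global minimality of the ball. It extends a theorem of Acerbi, Fusco and Morini \cite{AceFusMor} for the periodic Coulomb problem; earlier results for the area functional are in \cite{Whi,Gro,MorRos}.

The proofs in \cite{AceFusMor,BonCri} have three stages. Minimality is first shown among $W^{2,p}$-small normal graphs, by estimating the second variation along a specially constructed volume preserving flow. It is then extended to sets close in the Hausdorff distance, and finally to sets close in $L^1$. In the last two stages the competitors are replaced by solutions of penalized problems, in the spirit of the selection principle of Cicalese and Leonardi \cite{CicLeo}, and the regularity theory for quasi-minimizers of the perimeter turns these solutions into graphs. The passage from graphs to general sets by penalization is still in use, see for instance \cite{GaoZha}.

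In the case of the ball and of the perimeter alone, Hensel and Laux \cite{HenLau} have recently dispensed with regularity theory. Starting from a calibration identity, they replace the competitor by a $BV$ graph and then by a mollified graph, estimate the error made in each replacement, and conclude with spherical harmonics. Independently, Figalli and Zhang \cite{FigZha} obtained a Fuglede-type estimate near the sphere by combining a star-shaped rearrangement with compactness in $BV$. These two papers are the closest in method to the present one.

We prove the criterion of \cite{BonCri} in its full generality and in a single stage. An exact identity splits $\f(F)-\f(E)$ into three terms, which match the three terms of the second variation. If the criterion fails along a sequence $F_h$, we divide the identity by a weighted volume $\e_h^2$ of $E\triangle F_h$ and pass to the limit. The danger is that thin spikes or distant droplets carry a fixed fraction of this weighted volume and disappear in the limit. Droplets are ruled out by the Sobolev inequality. To rule out spikes we consider, on each normal segment to $\partial E$, both the integral $\e_h\vphi_h$ of $\chi_{F_h}-\chi_E$ and its first moment $\e_h^2\Phi_h$. One application of the Cauchy--Schwarz inequality bounds $\vphi_h$ and $\Phi_h$ in $BV(\partial E)$, so that both converge in $L^1$. Since $\Phi_h=\frac12\vphi_h^2$ outside a set of vanishing measure, nothing is lost in the limit. Thus the competitors never have to be truncated, rearranged or replaced by graphs, and we do not need to know that the second variation is coercive, or that it stays positive near $E$.

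Several ingredients are borrowed. The calibration identity for the perimeter and the height function $\vphi_h$ are used in \cite{HenLau}, and come from the relative energy method of \cite{FisHen,FHLS}. The tilt excess, and the choice of a centre by optimizing a volume integral, appear in the work of Fusco and Julin \cite{FusJul}. For $BV$ functions on the sphere, an $L^1$-bound on the gradient of the square is used in \cite[Section~3]{FigZha}. Normalizing by an excess and passing to a linear problem is De Giorgi's classical device. What we add is the use of the moment $\Phi_h$, which makes sense for an arbitrary set, and the resulting direct proof. As in \cite{BonCri}, and unlike in the perturbative estimate of \cite{HenLau}, the constants are not explicit.

\smallskip
Section~\ref{sect:setting} contains the definitions, the statement and the standard facts on which we rely. The energy identity is derived in Section~\ref{sect:2var}. In Section~\ref{sect:l1min} we prove the compactness result and deduce the theorem.

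\section{Statement of the result} \label{sect:setting}

For a set $E$ of finite volume let
$$
v_E(x):=\int_E\frac{\dd y}{|x-y|^\alpha}\,.
$$
Splitting the integral at $|x-y|=1$ gives $0\leq v_E\leq C(N,\alpha)+|E|$. Hence $\nl$ is continuous with respect to $L^1$-convergence, because $\nl(F)-\nl(E)=\int(v_E+v_F)(\chi_F-\chi_E)\,\dd x$. If $E$ is bounded then $v_E\in C^1(\R^N)$, since the gradient of $|x|^{-\alpha}$ is locally integrable. The distance between two sets modulo translations is
$$
\A(E,F):=\min_{z\in\R^N}|E\triangle(z+F)|\,.
$$
We write $\nu_E$ for the outer unit normal, and $D_\tau$, $\div_\tau$ for the tangential gradient and divergence.

\begin{definition} \label{def:crit}
A bounded open set $E$ of class $C^1$ is a \emph{regular critical set} for $\f$ if
$$
\int_{\partial E}\bigl(\div_\tau\zeta+2\gamma v_E\langle\zeta,\nu_E\rangle\bigr)\,\dd\hn=0
$$
whenever $\zeta\in C^1(\R^N;\R^N)$ and $\int_{\partial E}\langle\zeta,\nu_E\rangle\,\dd\hn=0$.
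\end{definition}

The boundary of such a set is locally the graph of a $C^1$ weak solution of the prescribed mean curvature equation with a $C^1$ right-hand side. By classical elliptic theory such solutions are of class $C^2$ (see \cite[Proposition~7.56 and Theorem~7.57]{AFP} and \cite[Theorem~9.19]{GT}). So the second fundamental form $B:=D_\tau\nu_E$ and the mean curvature $H:={\rm tr}\,B$ are continuous, and for some $\lambda\in\R$
\begin{equation} \label{eq:EL}
H+2\gamma v_E=\lambda\qquad\text{on }\partial E.
\end{equation}
This regularity is what gives a meaning to the next definition, and we shall not use more.

\begin{definition} \label{def:varpos}
Given a regular critical set $E$ and $\vphi\in H^1(\partial E)$, let
\begin{align*}
\partial^2\f(E)[\vphi]:={}&\int_{\partial E}\Bigl(|D_\tau\vphi|^2+\bigl(2\gamma\,\partial_{\nu_E}v_E-|B|^2\bigr)\vphi^2\Bigr)\,\dd\hn\\
&+2\gamma\int_{\partial E}\int_{\partial E}\frac{\vphi(x)\vphi(y)}{|x-y|^\alpha}\,\dd\hn(x)\,\dd\hn(y).
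\end{align*}
The set $E$ has \emph{positive second variation} if $\partial^2\f(E)[\vphi]>0$ for all nonzero $\vphi\in H^1(\partial E)$ with
\begin{equation} \label{eq:orth}
\int_{\partial E}\vphi\,\dd\hn=0,\qquad\int_{\partial E}\vphi\,\nu_E\,\dd\hn=0.
\end{equation}
\end{definition}

The double integral converges absolutely for every $\vphi\in L^2(\partial E)$. Indeed, $2|\vphi(x)\vphi(y)|\leq\vphi(x)^2+\vphi(y)^2$, and $\int_{\partial E}|x-y|^{-\alpha}\,\dd\hn(y)$ is bounded in $x$ because $\alpha<N-1$.

We can now state the theorem of Bonacini and Cristoferi.

\begin{theorem} \label{teo:minl1}
Let $E$ be a regular critical set for $\f$ with positive second variation. There are $\delta>0$ and $c>0$ such that
$$
\f(F)\geq\f(E)+c\,\A(E,F)^2
$$
for all sets of finite perimeter $F\subset\R^N$ with $|F|=|E|$ and $\A(E,F)<\delta$.
\end{theorem}

The proof uses the following three textbook facts.
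\begin{itemize}
\item[(A)] If $F$ has finite volume and finite perimeter, there are bounded open sets $F^k$ with smooth boundary such that $|F^k\triangle F|\to0$ and $\p(F^k)\to\p(F)$ \cite[Chapter~13]{Mag}.
\item[(B)] Every $f\in BV(\R^N)$ satisfies $\|f\|_{L^{N/(N-1)}}\leq C(N)\,|Df|(\R^N)$ \cite[Theorem~3.47]{AFP}.
\item[(C)] Let $\Sigma$ be a closed $C^2$ hypersurface. If $(f_h)$ is bounded in $L^1(\Sigma)$ and $|\int_\Sigma f_h\,\div_\tau Z\,\dd\hn|\leq C\|Z\|_\infty$ for all $h$ and all tangent $C^1$ fields $Z$, then a subsequence converges in $L^1(\Sigma)$ and almost everywhere (\cite[Theorem~3.23]{AFP} in local charts).
\end{itemize}

\section{Second variation and an energy identity} \label{sect:2var}

From now on $E$ is a fixed regular critical set, $\Sigma:=\partial E$ and $\nu:=\nu_E$. We do not assume that $\Sigma$ is connected. The letter $C$ denotes constants that may change from line to line; along a sequence of competitors $F_h$ they do not depend on $h$.

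Let $d$ be the signed distance from $\Sigma$, negative in $E$. Choose $r>0$ so small that $d$ is of class $C^2$ in $\{|d|<3r\}$ and
$$
\Psi(y,t):=y+t\nu(y)
$$
is a $C^1$ diffeomorphism of $\Sigma\times(-3r,3r)$ onto this set. Its Jacobian is $J(y,t)=\det({\rm Id}+tB(y))$, and $\nabla d(\Psi(y,t))=\nu(y)$. In $U:=\{|d|<r\}$ the projection $\pi(\Psi(y,t)):=y$ is Lipschitz and $C^{-1}\leq J\leq C$. Fix a smooth odd function $\theta$ with $0\leq\theta'\leq1$, $\theta(t)=t$ for $|t|\leq r$ and $\theta'(t)=0$ for $|t|\geq2r$, and set
$$
\rho:=\theta\circ d\in C^2(\R^N).
$$
Then $\rho=d$ in $U$, $|\rho|\geq r$ outside $U$, $|\nabla\rho|\leq1$, and $\rho$ is constant outside a large ball.

Given a bounded open set $F$ with smooth boundary, we put $u:=\chi_F-\chi_E$ and
$$
\D(F):=\int_{\R^N}\rho\,u\,\dd x=\int_{E\triangle F}|\rho|\,\dd x,\qquad
\T(F):=\int_{\partial F}\bigl(1-\langle\nu_F,\nabla\rho\rangle\bigr)\,\dd\hn.
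$$
The integrand of $\T(F)$ is nonnegative, and equals $\frac12|\nu_F-\nabla d|^2$ in $U$. For $0<s\leq r$ we have $|E\triangle F|\leq|\{|d|<s\}|+\D(F)/s\leq Cs+\D(F)/s$, whence
\begin{equation} \label{eq:L1}
|E\triangle F|\leq C\sqrt{\D(F)}\qquad\text{if }\D(F)\leq r^2.
\end{equation}
The divergence theorem for $g\nabla\rho$, in $F$ and in $E$, gives for every $g\in C^1(\R^N)$
\begin{equation} \label{eq:calib}
\int_{\partial F}g\,\dd\hn-\int_\Sigma g\,\dd\hn
=\int_{\partial F}g\,\bigl(1-\langle\nu_F,\nabla\rho\rangle\bigr)\,\dd\hn+\int_{\R^N}u\,\div(g\nabla\rho)\,\dd x.
\end{equation}
Finally, we write $\I(\mu):=\iint|x-y|^{-\alpha}\,\dd\mu(x)\,\dd\mu(y)$ for a finite signed measure $\mu$ with $\I(|\mu|)<\infty$, and we identify a function $u$ on $\R^N$ with the measure $u\,\dd x$.

\begin{lemma} \label{lemma:identity}
There is a bounded continuous function $q$ on $\R^N$, equal to $2\gamma\,\partial_\nu v_E-|B|^2$ on $\Sigma$, such that for every bounded smooth open set $F$ with $|F|=|E|$
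\begin{equation} \label{eq:identity}
\f(F)-\f(E)=\T(F)+\int_{\R^N}q\,\rho\,u\,\dd x+\gamma\,\I(u).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:calib} with $g=1$ we have $\p(F)-\p(E)=\T(F)+\int u\,\Delta\rho\,\dd x$. Moreover $\nl(F)-\nl(E)=2\int v_E\,u\,\dd x+\I(u)$ and $\int u\,\dd x=0$. So \eqref{eq:identity} holds with $q:=W/\rho$ outside $\Sigma$, where
$$
W:=\Delta\rho+2\gamma v_E-\lambda
$$
is bounded and continuous. If $\kappa_i$ are the principal curvatures at $y\in\Sigma$ and $|t|<r$, then $\Delta\rho(\Psi(y,t))=\sum_i\kappa_i/(1+t\kappa_i)=H(y)-t|B(y)|^2+O(t^2)$. By \eqref{eq:EL} and $v_E\in C^1$,
$$
W(\Psi(y,t))=t\,\bigl(2\gamma\,\partial_\nu v_E(y)-|B(y)|^2\bigr)+o(t)\qquad\text{as }t\to0,
$$
uniformly in $y$. Hence $q$ extends continuously to $\Sigma$ with the stated values, and it is bounded.
\end{proof}

The last term in \eqref{eq:identity} is handled by the classical decomposition of the Riesz kernel into Gaussians.

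\begin{lemma} \label{lemma:riesz}
Let $\mu_h$, $\mu$ be finite signed measures with $\I(|\mu_h|),\,\I(|\mu|)<\infty$. Then $\I(\mu)\geq0$. If $\int g\,\dd\mu_h\to\int g\,\dd\mu$ for every bounded continuous $g$, then $\I(\mu)\leq\liminf_h\I(\mu_h)$.
\end{lemma}

\begin{proof}
The integral $\int_{\R^N}e^{-s|x-z|^2}e^{-s|y-z|^2}\,\dd z$ is a constant multiple of $s^{-N/2}e^{-s|x-y|^2/2}$, and $\int_0^\infty s^{\alpha/2-1}e^{-s|x-y|^2/2}\,\dd s$ is a constant multiple of $|x-y|^{-\alpha}$. By Fubini's Theorem
$$
\I(\mu)=c_{N,\alpha}\int_0^\infty\int_{\R^N}\Bigl(\int e^{-s|x-z|^2}\,\dd\mu(x)\Bigr)^2s^{\frac{N+\alpha}{2}-1}\,\dd z\,\dd s,\qquad c_{N,\alpha}>0.
$$
This gives the first assertion, and the second follows from Fatou's Lemma.
\end{proof}

\section{$L^1$-local minimality} \label{sect:l1min}

The following compactness result is the heart of the proof. No minimality property of the sets $F_h$ is assumed.

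\begin{proposition} \label{prop:compact}
Let $F_h$ be bounded smooth open sets, $u_h:=\chi_{F_h}-\chi_E$ and $\e_h:=\sqrt{\D(F_h)}$. Assume that $0<\e_h\to0$ and $\T(F_h)\leq C\e_h^2$. Then there is $\vphi\in H^1(\Sigma)$ such that, along a subsequence,
\begin{equation} \label{eq:lsc}
\lim_{h\to\infty}\frac{\T(F_h)}{\e_h^2}\geq\frac12\int_\Sigma|D_\tau\vphi|^2\,\dd\hn
\end{equation}
and, for every bounded continuous function $g$ on $\R^N$,
\begin{equation} \label{eq:moments}
\frac1{\e_h}\int_{\R^N}g\,u_h\,\dd x\to\int_\Sigma g\,\vphi\,\dd\hn,\qquad
\frac1{\e_h^2}\int_{\R^N}g\,\rho\,u_h\,\dd x\to\frac12\int_\Sigma g\,\vphi^2\,\dd\hn.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\T(F_h)/\e_h^2$ converges to some $\ell\geq0$ and, by \eqref{eq:L1}, that $|E\triangle F_h|\leq C\e_h$.

\step{1: consequences of \eqref{eq:calib}}
For $g=1$ or $g\in C^1_c(\R^N)$ the right-hand side of \eqref{eq:calib} tends to zero. Hence $\p(F_h)\to\p(E)$ and, by density,
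\begin{equation} \label{eq:area}
\int_{\partial F_h}g\,\dd\hn\to\int_\Sigma g\,\dd\hn\qquad\text{for every }g\in C_c(\R^N).
\end{equation}
For $g=\rho^2$, which vanishes on $\Sigma$ and satisfies $|\div(g\nabla\rho)|\leq C|\rho|$, we get
\begin{equation} \label{eq:height}
\int_{\partial F_h}\rho^2\,\dd\hn\leq C\bigl(\T(F_h)+\D(F_h)\bigr)\leq C\e_h^2.
\end{equation}
So the function $\rho^2|u_h|=\rho|\rho|\,u_h$ has total variation at most $\int_{\partial F_h}\rho^2\,\dd\hn+2\D(F_h)\leq C\e_h^2$. By H\"older's inequality and (B),
\begin{equation} \label{eq:far}
\int_{\R^N}\rho^2|u_h|\,\dd x\leq C\,|E\triangle F_h|^{1/N}\e_h^2=o(\e_h^2).
\end{equation}

\step{2: compactness of the moments}
For $y\in\Sigma$ define
$$
\vphi_h(y):=\frac1{\e_h}\int_{-r}^ru_h(\Psi(y,t))\,\dd t,\qquad
\Phi_h(y):=\frac1{\e_h^2}\int_{-r}^rt\,u_h(\Psi(y,t))\,\dd t.
$$
Both sequences are bounded in $L^1(\Sigma)$, since $|E\triangle F_h|\leq C\e_h$ and $\D(F_h)=\e_h^2$. Let $Z$ be a tangent $C^1$ field on $\Sigma$, and extend it to $\overline U$ by
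$$
Z^\sharp(\Psi(y,t)):=\frac{({\rm Id}+tB(y))\,Z(y)}{J(y,t)}\,.
$$
The field $Z^\sharp$ is continuous and orthogonal to $\nabla d$, and $|Z^\sharp|\leq C\|Z\|_\infty$. Let $w\in C_c(-r,r)$ and $f\in C^1(\R^N)$. As ${\rm Id}+tB$ is the differential of $\Psi(\cdot,t)$, a change of variables and an integration by parts on $\Sigma$ give
\begin{align*}
\int_Uw(d)\,\langle Z^\sharp,\nabla f\rangle\,\dd x
&=\int_{-r}^rw(t)\int_\Sigma\bigl\langle Z,D_\tau[f(\Psi(\cdot,t))]\bigr\rangle\,\dd\hn\,\dd t\\
&=-\int_\Sigma\Bigl(\int_{-r}^rw(t)f(\Psi(\cdot,t))\,\dd t\Bigr)\div_\tau Z\,\dd\hn.
\end{align*}
We apply this to the mollifications of $u_h$ and pass to the limit. The part of $Du_h$ carried by $\Sigma$ does not contribute, because $Z$ is tangent, and we obtain
$$
\int_\Sigma\Bigl(\int_{-r}^rw(t)\,u_h(\Psi(\cdot,t))\,\dd t\Bigr)\div_\tau Z\,\dd\hn
=\int_{\partial F_h\cap U}w(d)\,\langle Z^\sharp,\nu_{F_h}-\nabla d\rangle\,\dd\hn.
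$$
By dominated convergence this identity also holds for $w(t)=1$ and for $w(t)=t$. Recalling that $\int_{\partial F_h\cap U}|\nu_{F_h}-\nabla d|^2\,\dd\hn\leq2\T(F_h)$, we deduce from the Cauchy--Schwarz inequality that
\begin{align}
\Bigl(\int_\Sigma\vphi_h\,\div_\tau Z\,\dd\hn\Bigr)^2&\leq\frac{2\T(F_h)}{\e_h^2}\int_{\partial F_h\cap U}|Z^\sharp|^2\,\dd\hn,\label{eq:bv}\\
\Bigl(\int_\Sigma\Phi_h\,\div_\tau Z\,\dd\hn\Bigr)^2&\leq\frac{2\T(F_h)}{\e_h^2}\int_{\partial F_h\cap U}\frac{\rho^2}{\e_h^2}\,|Z^\sharp|^2\,\dd\hn.\nonumber
\end{align}
Both right-hand sides are at most $C\|Z\|_\infty^2$, by the bound on $\p(F_h)$ and by \eqref{eq:height}. By (C), along a subsequence $\vphi_h\to\vphi$ and $\Phi_h\to\Phi$ in $L^1(\Sigma)$ and almost everywhere.

Now let $h\to\infty$ in \eqref{eq:bv}, using \eqref{eq:area} for a nonnegative extension $g\in C_c(\R^N)$ of $|Z^\sharp|^2$. We find
$$
\Bigl(\int_\Sigma\vphi\,\div_\tau Z\,\dd\hn\Bigr)^2\leq2\ell\int_\Sigma|Z|^2\,\dd\hn
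$$
for every $Z$. Thus $\vphi$ has a weak gradient in $L^2(\Sigma)$, and \eqref{eq:lsc} holds.

\step{3: $\Phi=\frac12\vphi^2$}
Let $S_h:=\{x\in\partial F_h\cap U:\langle\nu_{F_h},\nabla d\rangle\leq0\}$. The integrand of $\T(F_h)$ is at least $1$ on $S_h$, and $\pi$ is Lipschitz, so
$$
\hn(\pi(S_h))\leq C\,\hn(S_h)\leq C\,\T(F_h)\to0.
$$
Let $y\in\Sigma\setminus\pi(S_h)$. Whenever the segment $t\mapsto\Psi(y,t)$, $|t|<r$, meets $\partial F_h$, it does so transversally and leaves $F_h$. It can therefore meet $\partial F_h$ at most once, and
$$
\{t\in(-r,r):\Psi(y,t)\in F_h\}=(-r,s)\qquad\text{for some }s\in[-r,r].
$$
The corresponding set for $E$ is $(-r,0)$. Hence $\vphi_h(y)=s/\e_h$ and $\Phi_h(y)=s^2/(2\e_h^2)$. This shows that $\Phi_h-\frac12\vphi_h^2\to0$ in measure, so that $\Phi=\frac12\vphi^2$ almost everywhere. In particular $\vphi\in L^2(\Sigma)$, and then $\vphi\in H^1(\Sigma)$.

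\step{4: proof of \eqref{eq:moments}}
Given $g$, set $g^\flat(\Psi(y,t)):=g(y)/J(y,t)$ in $U$ and $g^\flat:=0$ elsewhere. With $g^\flat$ in place of $g$, the left-hand sides in \eqref{eq:moments} are exactly $\int_\Sigma g\,\vphi_h\,\dd\hn$ and $\int_\Sigma g\,\Phi_h\,\dd\hn$, which have the required limits by Steps 2 and 3. The function $g-g^\flat$ is bounded, continuous in $U$ and zero on $\Sigma$. So for every $\sigma>0$ there is $C_\sigma$ such that $|g-g^\flat|\leq\sigma+C_\sigma|\rho|$, and
$$
\frac1{\e_h}\int_{\R^N}|g-g^\flat|\,|u_h|\,\dd x\leq C\sigma+C_\sigma\e_h,\qquad
\frac1{\e_h^2}\int_{\R^N}|g-g^\flat|\,|\rho\,u_h|\,\dd x\leq\sigma+\frac{C_\sigma}{\e_h^2}\int_{\R^N}\rho^2|u_h|\,\dd x.
$$
We conclude by \eqref{eq:far}, letting first $h\to\infty$ and then $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:minl1}]
If the statement is false, there are sets of finite perimeter $F_h$ with
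\begin{equation} \label{eq:contra}
|F_h|=|E|,\qquad\A(E,F_h)<\frac1h,\qquad\f(F_h)<\f(E)+\frac1h\,\A(E,F_h)^2.
\end{equation}
The last inequality forces $\A(E,F_h)>0$. We may assume that each $F_h$ is bounded, open and smooth. Indeed, we can approximate it as in (A) and restore the volume by dilations with ratio tending to $1$; the strict inequalities persist, since $\nl$ and $\A(E,\cdot)$ are continuous in $L^1$.

\step{1: choice of the translation}
The function
$$
z\mapsto\D(z+F_h)=\int_{F_h}\rho(x+z)\,\dd x-\int_E\rho\,\dd x
$$
is of class $C^1$ and is constant for large $|z|$, so it has a minimum point. As \eqref{eq:contra} is invariant under translations of $F_h$, we may take this point to be $z=0$. Then $\int_{F_h}\nabla\rho\,\dd x=0$, while $\int_E\nabla\rho\,\dd x=\int_\Sigma\rho\,\nu\,\dd\hn=0$. Therefore $u_h:=\chi_{F_h}-\chi_E$ satisfies
\begin{equation} \label{eq:constraints}
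\int_{\R^N}u_h\,\dd x=0,\qquad\int_{\R^N}u_h\nabla\rho\,\dd x=0.
\end{equation}
By the choice of the translation we also have $\e_h^2:=\D(F_h)\leq\|\rho\|_\infty\,\A(E,F_h)\to0$. In turn \eqref{eq:L1} gives $0<\A(E,F_h)\leq C\e_h$ for large $h$.

\step{2: passage to the limit}
By \eqref{eq:identity} and \eqref{eq:contra},
\begin{equation} \label{eq:final}
\frac{\T(F_h)}{\e_h^2}+\frac1{\e_h^2}\int_{\R^N}q\,\rho\,u_h\,\dd x+\gamma\,\I\Bigl(\frac{u_h}{\e_h}\Bigr)\leq\frac Ch\,.
\end{equation}
The second term is at least $-\|q\|_\infty$, and the third is nonnegative by Lemma~\ref{lemma:riesz}. Hence $\T(F_h)\leq C\e_h^2$, and Proposition~\ref{prop:compact} provides a subsequence and a function $\vphi\in H^1(\Sigma)$.

The first limit in \eqref{eq:moments}, with $g=1$ and $g=\partial_i\rho$, turns \eqref{eq:constraints} into \eqref{eq:orth}. The second limit, with $g=1$, gives $\int_\Sigma\vphi^2\,\dd\hn=2$. Consequently $\partial^2\f(E)[\vphi]>0$.

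On the other hand, we can pass to the lower limit in the three terms of \eqref{eq:final}. We use \eqref{eq:lsc} for the first, and the second limit in \eqref{eq:moments} with $g=q$ for the second. For the third we use the first limit in \eqref{eq:moments} and Lemma~\ref{lemma:riesz}, with $\mu$ the measure $\vphi\,\dd\hn$ on $\Sigma$. The result is
$$
\frac12\,\partial^2\f(E)[\vphi]=\frac12\int_\Sigma|D_\tau\vphi|^2\,\dd\hn+\frac12\int_\Sigma q\,\vphi^2\,\dd\hn+\gamma\,\I(\mu)\leq0,
$$
a contradiction.
\end{proof}

\begin{remark}
Step 2 only requires $\f(F_h)-\f(E)\leq o(\e_h^2)$. So the argument shows that $\f(F)-\f(E)\geq c\,\D(F)$ for every bounded smooth $F$ with $|F|=|E|$ and $\A(E,F)$ small, once $F$ is translated as in Step 1. Since $\T(F)\leq\f(F)-\f(E)+\|q\|_\infty\D(F)$ by \eqref{eq:identity}, the energy gap then controls the tilt excess $\T(F)$ as well, as in the strong isoperimetric inequalities of \cite{FusJul,HenLau}.
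\end{remark}

\end{document}
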